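\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,lmodern}
\usepackage{babel}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\B}{\hat{\mathrm{B}}}
\newcommand{\Om}{\hat{\Omega}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
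\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}

\title{The bar-cobar resolution of a curved operad via the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homotopy theory and the Andr\'e--Quillen cohomology of curved algebras rely on resolutions of curved operads. For complete curved operads without augmentation, Bellier-Mill\`es and Yalin have constructed a bar-cobar adjunction and have shown that, under suitable hypotheses, its counit is a cofibrant resolution.

We give a short proof of their theorem. The adjunction is read off from three identities satisfied by the Maurer--Cartan operator. One of them, the Bianchi identity, also yields cofibrancy: it makes a one-line iteration converge to a lift of any twisting morphism along an acyclic fibration.

No weight filtration and no grading are needed. The counit is always an acyclic fibration, and its source is cofibrant exactly when the curvature does not lie in the second step of the filtration.
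\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Motivations and background}

A curved algebra carries a derivation whose square is prescribed by a curvature, so it has no homology. Bellier-Mill\`es and Drummond-Cole \cite{BMDC20} get around this by working with complete filtered objects which become complexes on the associated graded. In this framework they encode curved algebras by curved operads, and they put a model category structure on curved operads.

Many curved operads of interest, such as the one for curved unital associative algebras, have no augmentation. To treat them, Bellier-Mill\`es and Yalin \cite{BMY24} allow a curvature on both sides of the bar-cobar adjunction. Their main theorem on curved operads, \cite[Theorem 0.1]{BMY24}, establishes this adjunction and the resulting cofibrant resolution. Their Koszul duality, their resolutions of algebras and their computations of Andr\'e--Quillen cohomology are built on this adjunction. Our purpose is to give a simpler proof of that theorem; we do not revisit the later developments.

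\subsection*{Resolutions of curved operads}

We prove the following statement. The terminology is recalled below.

\begin{thm}[Theorems \ref{thm: adjunction}, \ref{thm: counit} and \ref{thm: cofibrant}]
\label{thm: main}
Let $\Pc$ be a curved semi-augmented operad with curvature $\theta$, and let $\Cc$ be a curved altipotent cooperad.
\begin{enumerate}
\item The constructions $\Om$ and $\B$ are functorial for lax morphisms, and there are natural bijections
\[
\Hom^{\mathrm{lax}}(\Om\Cc,\Pc)\cong\Tw(\Cc,\Pc)\cong\Hom^{\mathrm{lax}}(\Cc,\B\Pc).
\]
\item The counit $\Om\B\Pc\to\Pc$ is a strict surjection and a graded quasi-isomorphism.
\item The curved operad $\Om\B\Pc$ is cofibrant if and only if $\theta\notin F_2\Pc$. In that case the counit is a functorial cofibrant resolution.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 0.1]{BMY24}. There, (2) is proved when $\Gr\Pc$ has a connected and bounded below weight filtration. For (3) it is also assumed that the filtration comes from a grading and that $\theta$ is homogeneous of degree $1$ for it. The proof given there takes $\theta$ to be non-zero, and such a curvature is not in $F_2\Pc$. The converse in (3) shows that the case $\theta=0$ does have to be excluded (see also Remark \ref{rem: flat}).

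\subsection*{The Maurer--Cartan operator}

The proof in \cite{BMY24} has three parts. First, the curvature equations, the functoriality and the two bijections are checked component by component. Second, the quasi-isomorphism is deduced from the resolution theorem of \cite{HM12}. Third, cofibrancy is obtained by contracting the bar construction against its curvature coderivation, by choosing inductively two families of complements so as to pair off the generators, and by applying the description of cofibrant objects in \cite[Proposition C.33]{BMDC20}.

We work instead with the single expression
\[
R(\alpha)=\Theta+\partial\alpha+\alpha\star\alpha,
\]
whose zeros are the twisting morphisms. We compute it \emph{before} imposing the axioms of curved objects or of lax morphisms. The failure of each axiom then appears as a term in one of three identities (Lemma \ref{lem: identities}), and all of (1) follows. For (2), we filter by the number of vertices and find cones of isomorphisms. For (3), we check the lifting property directly, by iterating
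\[
\alpha\longmapsto\alpha-hR(\alpha),
\]
where $h$ contracts the kernel of an acyclic fibration up to higher filtration. The hypothesis on $\theta$ serves only to choose the starting point. No cell decomposition is constructed, and no resolution theorem or cofibrancy criterion is quoted.

\subsection*{Relation with earlier work}

The constructions, and the theorem under the hypotheses just described, are due to Bellier-Mill\`es and Yalin. They extend those of \cite{HM12,vL14,BMDC20}, and lax morphisms go back to Positselski \cite{lP93}. Characterising the bar and cobar constructions by universal twisting morphisms is classical; see \cite{LV12,AJ13}, and \cite{pN08} for curved algebras.

The argument for (2) is the usual one on the edges of a tree, which goes back to \cite{GK94,GJ94}; compare \cite[Section 8.5]{BM06}. Le Grignou \cite{bLG25} has obtained bar-cobar resolutions of arbitrary dg operads in characteristic $0$.

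Solving a Maurer--Cartan equation by iterating a homotopy is Kuranishi's method \cite{mK62}. For curved $\mathrm{L}_\infty$-algebras, see Getzler's account \cite{eG18} of a construction of Fukaya, and the successive approximations of Schwarz \cite{sS22}. The additional point here is that the model structure asks for \emph{strict} lifts. This imposes two linear conditions on $\alpha$, and the Bianchi identity shows that the iteration preserves them.

\section*{Notations and conventions}

The ground field $\Kf$ has characteristic $0$. Degrees are homological, $s$ denotes the suspension, and signs follow the Koszul rule.

An \emph{$\Sb$-module} is a family of graded $\Kf[\Sb_n]$-modules $M(n)$, $n\geq0$, with complete filtrations $M=F_0M\supset F_1M\supset\cdots$. We put $F_qM=M$ for $q<0$ and $\Gr_qM=F_qM/F_{q+1}M$. All maps are equivariant and preserve the filtrations. Sums and tensor products of filtered objects are completed. The unit $I$ is $\Kf$ in arity $1$, with $F_1I=0$. A map $p:M\to N$ is a \emph{strict surjection} if $p(F_qM)=F_qN$ for all $q$.

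By Maschke's theorem, the projections $F_qM\to\Gr_qM$ have equivariant sections, and these identify $M$ with $\prod_q\Gr_qM$. Hence every family of maps $\Gr_qM\to\Gr_qN$ is induced by a map $M\to N$, every strict surjection has a section, and $\Gr$ commutes with sums, tensor products and coinvariants under finite groups.

We write $\eta:I\to\Pc$ for the unit of an operad and $\varepsilon:\Cc\to I$ for the counit of a cooperad. The infinitesimal composition and decomposition maps are $\gamma_{(1)}$ and $\Delta_{(1)}$, as in \cite[Section 6.1]{LV12}. Our cooperads are \emph{gr-coaugmented}: they come with an element $\one\in\Cc(1)_0$ such that $\varepsilon(\one)=1$ and $\Delta\one\equiv\one\otimes\one$ modulo $F_1$, and morphisms preserve $\one$ modulo $F_1$. A \emph{derivation along} an operad morphism $f$ and a \emph{coderivation along} a cooperad morphism $g$ are maps $D$ satisfying respectively
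\[
D\gamma_{(1)}=\gamma_{(1)}(D\otimes f+f\otimes D),\qquad
\Delta_{(1)}D=(D\otimes g+g\otimes D)\Delta_{(1)}.
\]
These equations imply $D\eta=0$ and $\varepsilon D=0$ respectively.

We use the following background, which is also the starting point of \cite{BMY24}.

\begin{enumerate}
\item[(A)] \emph{Convolution} \cite[Section 6.4]{LV12}. The product $\varphi\star\psi=\gamma_{(1)}(\varphi\otimes\psi)\Delta_{(1)}$ of maps $\Cc\to\Pc$ is pre-Lie, so its commutator is a graded Lie bracket. Given a coderivation $d$ of $\Cc$ and a derivation $d$ of $\Pc$, both of degree $-1$, the operator $\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$ is a derivation of $\star$.

\item[(B)] \emph{Trees} \cite[Sections 2 and 3]{BMDC20}. Trees with vertices labelled by $M$ form the free operad $\Tc(M)$, and every map $M\to\Tc(M)$ extends to a derivation. They also form a cooperad $\Tc^c(M)$, in which $\one$ is the trivial tree and $\Delta_{(1)}$ is the sum of the cuts along one edge. A map $\Tc^c(M)\to M$ supported on trees with at most two vertices is the projection of a coderivation. This coderivation applies the map to each subtree in turn, an edge counting as a trivial subtree. A superscript $(n)$ refers to trees with $n$ vertices.

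\item[(C)] \emph{Altipotence} \cite[Corollary 3.34]{BMDC20}. Altipotence is the complete analogue of conilpotence, and we use only the universal property that comes with it. The cooperad $\Tc^c(M)$ is altipotent. If $\Cc$ is altipotent, projection onto $M$ is a bijection from the cooperad morphisms $\Cc\to\Tc^c(M)$ to the degree $0$ maps $\Cc\to M$ which send $\one$ into $F_1M$.

\item[(D)] \emph{Model structure} \cite[Theorem C.30]{BMDC20}. Curved operads and their strict morphisms (Definitions \ref{def: curved} and \ref{def: lax}) form a model category. The fibrations are the strict surjections. The weak equivalences are the \emph{graded quasi-isomorphisms}, that is the morphisms $f$ such that $\Gr f$ is a quasi-isomorphism.
\end{enumerate}

\section{Twisting morphisms and the bar-cobar adjunction}

In this section we prove the first part of Theorem \ref{thm: main}.

\subsection{Curved operads and cooperads}

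For $a\in\Pc(1)$ and $b:\Cc\to I$, we set
\[
\ad_a(x)\coloneqq a\circ_1x-(-1)^{|a||x|}\sum_ix\circ_ia,\qquad
\delta_b\coloneqq(\id\otimes b-b\otimes\id)\Delta_{(1)}.
\]
The map $\ad_a$ is a derivation: in $\ad_a(x)\circ_iy+(-1)^{|a||x|}x\circ_i\ad_a(y)$, the two terms with $a$ between $x$ and $y$ cancel, and the others add up to $\ad_a(x\circ_iy)$. Dually, $\delta_b$ is a coderivation. We write $a\varepsilon$ for the map $c\mapsto\varepsilon(c)a$. For every $\varphi:\Cc\to\Pc$, the unit and counit axioms give
\begin{equation}
\label{eq: inner}
[a\varepsilon,\varphi]=\ad_a\varphi,\qquad[\varphi,\eta b]=\varphi\delta_b.
\end{equation}

\begin{defn}
\label{def: curved}
\leavevmode
\begin{itemize}
\item A \emph{precurved operad} is an operad $\Pc$ with a derivation $d$ of degree $-1$ and an element $\theta\in F_1\Pc(1)_{-2}$. It is \emph{curved} if $d^2=\ad_\theta$ and $d\theta=0$. A \emph{semi-augmentation} is a retraction of $\eta$ in $\Sb$-modules. Its kernel $\overline\Pc$ contains $F_1\Pc$, and $\Pc=I\oplus\overline\Pc$.
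\item A \emph{precurved cooperad} is a cooperad $\Cc$ with a coderivation $d$ of degree $-1$ such that $d\one\in F_1\Cc$, and with a map $\theta^c:\Cc\to I$ of degree $-2$. It is \emph{curved} if $d^2=\delta_{\theta^c}$ and $\theta^cd=0$. We put $\overline\Cc\coloneqq\ker\varepsilon$, so that $\Cc=\Kf\one\oplus\overline\Cc$.
\end{itemize}
\end{defn}

\begin{defn}
\label{def: lax}
Let $\Pc,\Qc$ be precurved operads and $\Cc,\Dc$ be precurved cooperads.
\begin{itemize}
\item A \emph{pair} $(f,a):\Pc\to\Qc$ consists of a morphism $f$ of the underlying operads and an element $a\in F_1\Qc(1)_{-1}$. Its \emph{defects} are
\[
U\coloneqq(d+\ad_a)f-fd,\qquad u\coloneqq\theta_\Qc+da+a\circ_1a-f(\theta_\Pc).
\]
\item A \emph{pair} $(g,b):\Dc\to\Cc$ consists of a morphism $g$ of the underlying cooperads and a map $b:\Dc\to I$ of degree $-1$. Its \emph{defects} are
\[
V\coloneqq g(d+\delta_b)-dg,\qquad v\coloneqq\theta^c_\Dc+bd+b\star b-\theta^c_\Cc g.
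\]
\item A \emph{lax morphism} is a pair whose two defects vanish. It is \emph{strict} if its second component is zero. Lax morphisms compose by
\[
(f',a')(f,a)=(f'f,f'(a)+a'),\qquad(g',b')(g,b)=(g'g,b+b'g).
\]
\end{itemize}
\end{defn}

Curved objects and their morphisms are those of \cite[Section 1.1]{BMY24}. In particular, morphisms need not preserve semi-augmentations. Note that $U$ is a derivation along $f$ and that $V$ is a coderivation along $g$.

\subsection{Three identities}

\begin{defn}
Let $\Cc$ and $\Pc$ be precurved, and put $\Theta\coloneqq\theta\varepsilon+\eta\theta^c$. For a map $\alpha:\Cc\to\Pc$ of degree $-1$, we set
\[
R(\alpha)\coloneqq\Theta+\partial\alpha+\alpha\star\alpha.
\]
We call $\alpha$ a \emph{twisting morphism} if $\alpha(\one)\in F_1\Pc$ and $R(\alpha)=0$. These maps form the set $\Tw(\Cc,\Pc)$.
\end{defn}

For a second map $\xi$ of degree $-1$, we have
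\begin{equation}
\label{eq: Taylor}
R(\alpha+\xi)=R(\alpha)+\partial\xi+[\alpha,\xi]+\xi\star\xi.
\end{equation}

\begin{lem}
\label{lem: identities}
Let $\alpha:\Cc\to\Pc$ be a map of degree $-1$ between precurved objects, and let $(f,a):\Pc\to\Qc$ and $(g,b):\Dc\to\Cc$ be pairs. Then
\begin{align}
\partial R(\alpha)+[\alpha,R(\alpha)]
&=(d^2-\ad_\theta)\alpha+(d\theta)\varepsilon-\alpha(d^2-\delta_{\theta^c})-\eta\theta^cd,\label{eq: Bianchi}\\
R(f\alpha+a\varepsilon)&=fR(\alpha)+U\alpha+u\varepsilon,\label{eq: push}\\
R(\alpha g+\eta b)&=R(\alpha)g+\alpha V+\eta v.\label{eq: pull}
\end{align}
In particular, when $\Cc$ and $\Pc$ are curved, we have the \emph{Bianchi identity} $\partial R(\alpha)=-[\alpha,R(\alpha)]$.
\end{lem}

\begin{proof}
Since $\alpha\star\alpha=\frac12[\alpha,\alpha]$, the Leibniz and Jacobi identities give $\partial(\alpha\star\alpha)=-[\alpha,\partial\alpha]$ and $[\alpha,\alpha\star\alpha]=0$. So the left-hand side of \eqref{eq: Bianchi} is $\partial\Theta+\partial^2\alpha-[\Theta,\alpha]$. We conclude with
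\[
\partial\Theta=(d\theta)\varepsilon-\eta\theta^cd,\qquad
\partial^2\alpha=d^2\alpha-\alpha d^2,\qquad
[\Theta,\alpha]=\ad_\theta\alpha-\alpha\delta_{\theta^c},
\]
the last equality being \eqref{eq: inner}. Next, composition with $f$ or with $g$ preserves $\star$, whence
\begin{align*}
R(f\alpha)&=fR(\alpha)+(df-fd)\alpha+(\theta_\Qc-f(\theta_\Pc))\varepsilon,\\
R(\alpha g)&=R(\alpha)g+\alpha(gd-dg)+\eta(\theta^c_\Dc-\theta^c_\Cc g).
\end{align*}
By \eqref{eq: Taylor} and \eqref{eq: inner}, adding $a\varepsilon$ to $f\alpha$ adds $\ad_af\alpha+(da+a\circ_1a)\varepsilon$ to the first line. Likewise, adding $\eta b$ to $\alpha g$ adds $\alpha g\delta_b+\eta(bd+b\star b)$ to the second.
\end{proof}

\subsection{Bar and cobar constructions}

Let $\Pc$ be a curved semi-augmented operad and $\Cc$ be a curved altipotent cooperad. We consider the maps of degree $-1$
\[
\pi:\Tc^c(s\overline\Pc)\twoheadrightarrow s\overline\Pc\to\overline\Pc\subset\Pc,\qquad
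\iota:\Cc\twoheadrightarrow\overline\Cc\to s^{-1}\overline\Cc\subset\Tc(s^{-1}\overline\Cc).
\]
Both vanish on $\one$.

\begin{lem}
\label{lem: cancel}
\leavevmode
\begin{enumerate}
\item Let $D$ be a derivation along a morphism $\Tc(s^{-1}\overline\Cc)\to\Qc$, and let $x\in\Qc(1)$. If $D\iota+x\varepsilon=0$, then $D=0$ and $x=0$.
\item Let $D$ be a coderivation along a morphism $g:\Dc\to\Tc^c(s\overline\Pc)$, and let $y:\Dc\to I$. If $\pi D+\eta y=0$, then $D=0$ and $y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Evaluating on $\one$ gives $x=0$, so $D$ vanishes on the generators.

(2) Let $D^{(n)}$ be the component of $D$ in trees with $n$ vertices. We have $D^{(0)}=\varepsilon D=0$, and the splitting $\Pc=I\oplus\overline\Pc$ gives $y=0$ and $D^{(1)}=0$. For $n\geq2$, project the equation $\Delta_{(1)}D=(D\otimes g+g\otimes D)\Delta_{(1)}$ onto pairs of non-trivial trees with $n$ vertices in total, and graft the two trees together. The left-hand side becomes $(n-1)D^{(n)}$, and the right-hand side vanishes by induction.
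\end{proof}

\begin{defn}
\label{def: bar cobar}
\leavevmode
\begin{itemize}
\item The \emph{bar construction} $\B\Pc$ is $\Tc^c(s\overline\Pc)$ with the precurved structure for which $R(\pi)=0$, that is
\[
\pi d+\eta\theta^c=-(\theta\varepsilon+d\pi+\pi\star\pi).
\]
\item The \emph{cobar construction} $\Om\Cc$ is $\Tc(s^{-1}\overline\Cc)$ with the precurved structure for which $R(\iota)=0$, that is
\[
d\iota+\theta\varepsilon=-(\eta\theta^c+\iota d+\iota\star\iota).
\]
It is semi-augmented by the projection onto the trivial tree.
\end{itemize}
\end{defn}

These structures exist by (B). Indeed, the right-hand side of the first equation is
\[
\one\mapsto-\theta,\qquad sx\mapsto-dx,\qquad sx\circ_isy\mapsto(-1)^{|x|}x\circ_iy,
\]
and it is zero on larger trees. Its components in $\overline\Pc$ and in $I$ define the coderivation and the curvature of $\B\Pc$. In particular
\begin{equation}
\label{eq: d1}
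d\one=-s\theta\in F_1\B\Pc.
\end{equation}
The second equation, restricted to $\overline\Cc$, defines the derivation of $\Om\Cc$ on generators. Evaluated on $\one$, it defines the curvature $-(\iota d+\iota\star\iota)(\one)$. This element lies in $F_1$, because $d\one\equiv0$ and $\Delta_{(1)}\one\equiv\one\otimes\one$ modulo $F_1$. We have recovered the formulas of \cite[Section 1.2]{BMY24}.

\begin{prop}
\label{prop: curved}
The cooperad $\B\Pc$ and the operad $\Om\Cc$ are curved.
\end{prop}

\begin{proof}
Since $R(\pi)=0$ and $\Pc$ is curved, \eqref{eq: Bianchi} gives $\pi(d^2-\delta_{\theta^c})+\eta\theta^cd=0$. Since $R(\iota)=0$ and $\Cc$ is curved, it gives $(d^2-\ad_\theta)\iota+(d\theta)\varepsilon=0$. The square of an odd (co)derivation is a (co)derivation, so Lemma \ref{lem: cancel} applies to both equations.
\end{proof}

\begin{thm}
\label{thm: adjunction}
The maps $(f,a)\mapsto f\iota+a\varepsilon$ and $(g,b)\mapsto\pi g+\eta b$ are bijections
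\[
\Hom^{\mathrm{lax}}(\Om\Cc,\Pc)\xrightarrow{\ \cong\ }\Tw(\Cc,\Pc)\xleftarrow{\ \cong\ }\Hom^{\mathrm{lax}}(\Cc,\B\Pc).
\]
The constructions $\Om$ and $\B$ extend uniquely to functors on lax morphisms for which these bijections are natural. The first bijection does not require a semi-augmentation of $\Pc$, and it identifies strict morphisms with the twisting morphisms that vanish on $\one$.
\end{thm}

\begin{proof}
Let $A$ be the set of maps $\alpha:\Cc\to\Pc$ of degree $-1$ with $\alpha(\one)\in F_1\Pc$. Since $\Om\Cc$ is free and $\Cc=\Kf\one\oplus\overline\Cc$, the first formula is a bijection from the set of \emph{all} pairs $\Om\Cc\to\Pc$ to $A$, and $a=\alpha(\one)$. By (C) and the splitting $\Pc=I\oplus\overline\Pc$, the second formula is a bijection from the set of all pairs $\Cc\to\B\Pc$ to $A$; here $b(\one)=0$ for degree reasons. Equations \eqref{eq: push} and \eqref{eq: pull} give
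\[
R(f\iota+a\varepsilon)=U\iota+u\varepsilon,\qquad R(\pi g+\eta b)=\pi V+\eta v.
\]
By Lemma \ref{lem: cancel}, a pair is therefore a lax morphism exactly when its image is a twisting morphism.

The same two equations show that lax morphisms act on twisting morphisms, by $\alpha\mapsto f\alpha+a\varepsilon$ and $\alpha\mapsto\alpha g+\eta b$. These actions respect the composition laws of Definition \ref{def: lax}, and they commute because $f\eta=\eta$ and $\varepsilon g=\varepsilon$. So $\Tw$ is a bifunctor. We have just seen that it is representable in each variable, with universal elements $\iota$ and $\pi$. Functoriality and naturality now follow from the Yoneda lemma.
\end{proof}

\begin{rem}
\label{rem: strict}
Explicitly, the equations
\[
\pi g+\eta b=f\pi+a\varepsilon\qquad\text{and}\qquad f\iota+a\varepsilon=\iota g+\eta b
\]
define $(g,b)=\B(f,a)$ and $(f,a)=\Om(g,b)$ respectively. These are the functors of \cite{BMY24}. The composite $\Om\B$ preserves strict morphisms. Indeed, if $(g,b)=\B(f,0)$, then $\pi g(\one)=0$, so $g(\one)=\one$ by (C) applied to $I=\Tc^c(0)$. The second component of $\Om(g,b)$ is then $\iota g(\one)=0$.
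\end{rem}

\section{The bar-cobar resolution}

We fix a curved semi-augmented operad $\Pc$ with curvature $\theta$. We first study the counit $\Phi:\Om\B\Pc\to\Pc$, and then the cofibrancy of its source.

\subsection{The counit}

The counit corresponds to $\pi$. Since $\pi(\one)=0$, it is a strict morphism. By Remark \ref{rem: strict}, it is natural in $\Pc$ for strict morphisms as well as for lax ones.

\begin{thm}
\label{thm: counit}
The morphism $\Phi$ is a strict surjection and a graded quasi-isomorphism.
\end{thm}

\begin{proof}
We view a tree of trees in $W\coloneqq\Om\B\Pc$ as a single tree labelled by $\overline\Pc$, together with a set of \emph{cut} internal edges, namely those which separate two generators of the cobar construction. Let $W^{(n)}$ be the part with $n$ labels. The map $\Phi$ restricts to a filtered isomorphism
\[
W^{(0)}\oplus W^{(1)}=I\oplus s^{-1}s\overline\Pc\xrightarrow{\ \cong\ }\Pc,
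\]
so it is a strict surjection.

By Definition \ref{def: bar cobar}, each term of the derivation of $W$ does one of the following:
\begin{enumerate}
\item[(a)] it inserts a vertex labelled by $\theta$;
\item[(b)] it contracts an uncut edge, or deletes a generator by means of $\theta^c$;
\item[(c)] it applies $d$ to one label and projects onto $\overline\Pc$;
\item[(d)] it cuts an uncut internal edge.
\end{enumerate}
The terms (a) vanish on $\Gr W$, the terms (b) decrease $n$, and the others preserve $n$. Hence the $G_n\coloneqq\bigoplus_{m\leq n}\Gr W^{(m)}$ are subcomplexes whose union is $\Gr W$, and $\Gr\Phi$ maps $G_1$ isomorphically onto $\Gr\Pc$. It remains to show that $G_n/G_{n-1}$ is acyclic for $n\geq2$.

Only (c) and (d) survive in this quotient. It is thus the part $E_n(M)$ with $n$ labels of the cobar construction of the dg cooperad $\Tc^c(sM)$, where $M=(\Gr\Pc)/I$. To get rid of automorphisms of trees, we number the vertices. That is, we consider the summand $E$ of $E_n(M^{\oplus n})$ in which each copy of $M$ occurs exactly once. Then $E_n(M)=E_{\Sb_n}$, and in characteristic $0$ it suffices to prove that $E$ is acyclic.

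The complex $E$ is a direct sum of subcomplexes $E_t$, indexed by the trees $t$ with $n$ numbered vertices. Choose an internal edge $e$ of $t$, and write $E_t=E'\oplus E''$ according to whether $e$ is cut or not. Then $E'$ is a subcomplex. The component $E''\to E'$ of the differential cuts $e$, so it is bijective. Thus $E_t$ is the cone of an isomorphism, and it is acyclic.
\end{proof}

\subsection{Lifting twisting morphisms}

Let $\Xc$ be a curved operad, and let $\alpha:\B\Pc\to\Xc$ be a map of degree $-1$ with $\alpha(\one)=0$. By \eqref{eq: d1},
\begin{equation}
\label{eq: R1}
R(\alpha)(\one)=\theta_\Xc-\alpha(s\theta).
\end{equation}
So a twisting morphism which vanishes on $\one$ must send $s\theta$ to $\theta_\Xc$. We show that this is the only obstruction to lifting.

\begin{prop}
\label{prop: lifting}
Let $p:\Xc\to\Yc$ be an acyclic fibration of curved operads, and let $\beta\in\Tw(\B\Pc,\Yc)$. If some map $\alpha:\B\Pc\to\Xc$ of degree $-1$ satisfies
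\begin{equation}
\label{eq: prepared}
p\alpha=\beta,\qquad\alpha(\one)=0,\qquad\alpha(s\theta)=\theta_\Xc,
\end{equation}
then some twisting morphism satisfies \eqref{eq: prepared}.
\end{prop}

\begin{proof}
Let $\Nc$ be the ideal $\ker p$. As $p$ is a strict surjection, $\Gr\Nc$ is the kernel of the surjective quasi-isomorphism $\Gr p$, so it is acyclic. By Maschke's theorem it has an equivariant contracting homotopy, which we lift to a map $h:\Nc\to\Nc$ of degree $1$. Then
\[
\nu\coloneqq\id-dh-hd\quad\text{satisfies}\quad\nu(F_q\Nc)\subset F_{q+1}\Nc\text{ for all }q.
\]

\emph{The iteration.} Let $\alpha$ satisfy \eqref{eq: prepared}, and write $R\coloneqq R(\alpha)$. This map takes values in $\Nc$, since $pR=R(\beta)=0$. It vanishes on $\one$ by \eqref{eq: R1}. It also vanishes on $s\theta$, because \eqref{eq: d1} and the Bianchi identity give
\[
R(s\theta)=(\partial R)(\one)=-[\alpha,R](\one)=0.
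\]
Therefore $\alpha'\coloneqq\alpha-hR$ satisfies \eqref{eq: prepared} again. Using the Bianchi identity a second time, we get
\[
\partial(hR)=(dh+hd)R-h\,\partial R=R-\nu R+h[\alpha,R].
\]
Substituting in \eqref{eq: Taylor} yields
\begin{equation}
\label{eq: error}
R(\alpha')=\nu R-h[\alpha,R]-[\alpha,hR]+hR\star hR.
\end{equation}

\emph{Convergence.} Say that a map $\varphi:\B\Pc\to\Xc$ has \emph{order at least $r$} if
\[
\varphi\big(F_q\B\Pc^{(n)}\big)\subset F_{q+r-n}\Xc\qquad\text{for all }q,n\geq0.
\]
Every map has order at least $0$. A map which vanishes on $\one$, such as $\alpha$ or $hR$, has order at least $1$. Orders add under $\star$, because $\Delta_{(1)}$ preserves the filtration and the total number of vertices. Composition with $h$ does not lower the order, and composition with $\nu$ raises it by $1$. So if $R$ has order at least $r$, each of the four terms in \eqref{eq: error} has order at least $r+1$.

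Start from the given map $\alpha_0$ and put $\alpha_{k+1}\coloneqq\alpha_k-hR(\alpha_k)$. Then $R(\alpha_k)$ and $\alpha_{k+1}-\alpha_k$ have order at least $k$, so they send $\B\Pc^{(n)}$ into $F_{k-n}\Xc$. Since $\Xc$ is complete, the $\alpha_k$ converge on each $\B\Pc^{(n)}$. The limits preserve the filtration, so they define a map $\alpha_\infty:\B\Pc\to\Xc$, which satisfies \eqref{eq: prepared}. The restriction of $R(\alpha)$ to $\B\Pc^{(n)}$ involves only the values of $\alpha$ on trees with at most $n+1$ vertices. Hence $R(\alpha_\infty)=\lim_kR(\alpha_k)=0$ on each $\B\Pc^{(n)}$, and $\alpha_\infty$ is a twisting morphism.
\end{proof}

\begin{thm}
\label{thm: cofibrant}
The curved operad $\Om\B\Pc$ is cofibrant if and only if $\theta\notin F_2\Pc$.
\end{thm}

\begin{proof}
Assume that $\theta\notin F_2\Pc$, and let $p:\Xc\to\Yc$ be an acyclic fibration. By Theorem \ref{thm: adjunction}, a strict morphism $\Om\B\Pc\to\Yc$ amounts to a twisting morphism $\beta$ with $\beta(\one)=0$. By \eqref{eq: R1}, we have $\beta(s\theta)=\theta_\Yc$. Choose a section $\sigma$ of $p$ in $\Sb$-modules. Choose also a linear form $\ell$ on $\B\Pc(1)_{-1}$ which vanishes on $F_2$ and satisfies $\ell(s\theta)=1$, and extend it by zero to the other arities and degrees. The map
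\[
\alpha\coloneqq\sigma\beta+\ell(-)\,\big(\theta_\Xc-\sigma(\theta_\Yc)\big)
\]
preserves the filtrations, because $\theta_\Xc-\sigma(\theta_\Yc)\in F_1\Xc$, and it satisfies \eqref{eq: prepared}. Proposition \ref{prop: lifting} provides a twisting morphism which lifts $\beta$ and vanishes on $\one$, that is a strict lift $\Om\B\Pc\to\Xc$. So $\Om\B\Pc$ is cofibrant.

For the converse, consider the graded commutative algebra $\Xc=\Kf[x,y]/(x^2,y^2)$ with $|x|=1$ and $|y|=-2$, placed in arity $1$. We make it a curved operad by setting
\[
dx=1,\qquad dy=0,\qquad\theta_\Xc=y,\qquad F_1\Xc=(y),\qquad F_2\Xc=0.
\]
The complex $\Gr\Xc$ is acyclic, so $\Xc\to0$ is an acyclic fibration. If $\Om\B\Pc$ is cofibrant, there is thus a strict morphism $\Om\B\Pc\to\Xc$. It sends the curvature $s^{-1}s\theta$ to $y\notin F_2\Xc$, which forces $\theta\notin F_2\Pc$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

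\begin{rem}
\label{rem: flat}
When $\theta=0$ and $\theta_\Xc=0$, the map $\sigma\beta$ already satisfies \eqref{eq: prepared}. So if $\Pc$ has zero curvature, $\Om\B\Pc$ still has the lifting property against all acyclic fibrations between operads of zero curvature.
\end{rem}

\end{document}
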